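\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\la}{\lambda}
\newcommand{\bbf}{\mathbb F}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\sharpP}{\#\mathrm P}
\newcommand{\modP}{\mathrm{Mod}_p\mathrm P}
\newcommand{\inv}{\operatorname{inv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The complexity of semistandardising homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tableau homomorphism $\hat\phi_A:S^\mu\to M^\la$ for the Iwahori--Hecke algebra of the symmetric group can be expanded in semistandard homomorphisms by iterating a Garnir-type relation due to Fayers. When $\mu$ has two rows we replace this iteration with an explicit formula, which gives each coefficient in polynomial time. We show that two rows is the limit: for three rows, even with $\la=(1^n)$, computing one coefficient is $\sharpP$-hard in characteristic $0$ and $\modP$-hard in characteristic $p$, for every non-zero value of the parameter $q$. In particular, the classical straightening of polytabloids is $\sharpP$-hard for shapes with three columns.
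\end{abstract}

\section{Introduction}

Fix a field $\bbf$ and a non-zero $q\in\bbf$, and let $\mathcal H_n$ be the Iwahori--Hecke algebra of the symmetric group of degree $n$ with parameter $q$. For a partition $\mu$ and a composition $\la$ of $n$, Dipper and James \cite{dj} construct a Specht module $S^\mu$, a permutation module $M^\la$, and a homomorphism $\hat\phi_A:S^\mu\to M^\la$ for each row-standard $\mu$-tableau $A$ of type $\la$. Those labelled by semistandard tableaux form a basis for the span of all of them, so there is a unique expansion
\begin{equation}\label{expand}
\hat\phi_A=\sum_{B\text{ semistandard}}c_{AB}(q)\,\hat\phi_B.
\end{equation}
The coefficients $c_{AB}(q)$ are what one needs in order to compute homomorphisms between Specht modules by means of tableaux.

Relations between the $\hat\phi_A$ were found by Fayers and Martin \cite{fm} for $q=1$ and by Lyle \cite{lyle} in general; Lyle also evaluated the coefficients which arise for a restricted family of pairs of partitions. Fayers \cite{f} then proved a relation for two-row tableaux which, applied repeatedly, always leads to \eqref{expand}. His algorithm performs well in experiments, but he gives neither a formula for its result nor a bound on its running time. For the classical straightening law there is a non-iterative formula due to Hodges \cite{h}, extended to skew shapes by Hodges and Yin \cite{hy}. Hodges's formula passes through a recursively defined basis indexed by all the semistandard tableaux, and he leaves the complexity of straightening as a subject for later work. Bl\"aser, D\"orfler and Ikenmeyer \cite{bdi} prove hardness results for the different problem of evaluating a highest weight vector at a point.

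The expansion \eqref{expand} may be exponentially long, so we ask for a single coefficient. We determine exactly how many rows can be allowed if this is to be found quickly.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item If $\mu$ has at most two rows, then $c_{AB}(q)$ is given by the formula in Theorem \ref{tworow}, and can be computed in time polynomial in $n$.
\item For every fixed $\bbf$ and $q$, computing $c_{AB}(q)$ for $\mu$ with three rows and $\la=(1^n)$ is $\sharpP$-hard if $\operatorname{char}\bbf=0$, and $\modP$-hard if $\operatorname{char}\bbf=p>0$.
\end{enumerate}
\end{thm}

Section \ref{s:back} collects the facts we quote. In Section \ref{s:two} we prove the two-row formula. In Section \ref{s:three} we evaluate $c_{AB}(q)$ for a family of three-row tableaux: it turns out to count certain assignments with interval restrictions. Section \ref{s:count} shows that this count is hard modulo every prime; here the closest earlier result is a recent theorem of Liu and Meng \cite{lm} on perfect matchings. In Section \ref{s:end} we finish the proof and apply it to Young's natural representation.

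\section{Background}\label{s:back}

\subsection{Tableaux and the Garnir relation}

We use the notation of \cite{f}. Thus $A^i$ is the multiset of entries in row $i$ of a tableau $A$, and $R_k$ is the multiplicity of $k$ in a multiset $R$. We write $A^i_{<k}$ and $A^i_{\le k}$ for the number of entries in row $i$ which are less than $k$, or at most $k$. A row-standard tableau $A$ is semistandard if and only if $A^i_{<k}\ge A^{i+1}_{\le k}$ for all $i,k$.

We need only two facts about the homomorphisms $\hat\phi_A$. The first is that the semistandard ones are linearly independent, for every $\bbf$ and $q$ \cite[Corollary 8.7]{dj2}. The second is the following.

\begin{thm}[{\cite[Theorems 3.1 and 5.1]{f}}]\label{garnir}
Fix all the rows of a $\mu$-tableau other than rows $i$ and $i+1$. Let $R,S,T$ be multisets with $|R|+|S|+|T|=\mu_i+\mu_{i+1}$ and $|S|>\mu_i$. Given $S=U\sqcup V$ with $|R|+|U|=\mu_i$, let $A[U,V]$ be the row-standard tableau with $R\sqcup U$ in row $i$ and $T\sqcup V$ in row $i+1$. Then
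\[
\sum_{(U,V)}\prod_j\qb{R_j+U_j}{R_j}\qb{T_j+V_j}{T_j}\prod_{j<k}q^{R_kU_j+T_jV_k}\,\hat\phi_{A[U,V]}=0.
\]
\end{thm}

The algorithm in \cite[\S5]{f} uses these relations without any division, so each $c_{AB}$ is a polynomial in $\bbz[q]$ which does not depend on $\bbf$. We may therefore treat $q$ as an indeterminate in Sections \ref{s:two} and \ref{s:three}.

\subsection{Quantum binomial coefficients}

As usual $[r]=1+q+\dots+q^{r-1}$ and $\qb ri$ is the Gaussian polynomial, taken to be zero unless $0\le i\le r$. The $q$-binomial theorem says that
\[
\sum_{i}(-1)^iq^{\binom i2}\qb ri X^i=\prod_{j=0}^{r-1}(1-q^jX).
\]
Putting $X=1$ gives
\begin{equation}\label{alt}
\sum_i(-1)^iq^{\binom i2}\qb ri=\begin{cases}1&(r=0)\\0&(r>0).\end{cases}
\end{equation}
If $q$ is a primitive $e$th root of unity in any field and $r=ea$, then the product is $(1-X^e)^a$, which gives the $q$-Lucas rule
\begin{equation}\label{lucas}
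\qb{ea}{i}=\begin{cases}\binom a{i/e}&(e\mid i)\\0&(e\nmid i).\end{cases}
\end{equation}

\subsection{Complexity}

A tableau is input by listing its $n$ entries. The value $c_{AB}(q)$ is output as a polynomial in $q$ over the prime field of $\bbf$, reduced modulo the minimal polynomial of $q$ if $q$ is algebraic. Hardness refers to polynomial-time Turing reductions. Counting the satisfying assignments of a 3-CNF formula is $\sharpP$-complete under parsimonious reductions (see \cite[Chapter 17]{ab}), and so deciding whether this number is non-zero modulo a prime $p$ is $\modP$-complete.

\section{A formula for tableaux with two rows}\label{s:two}

In this section $\mu$ has at most two rows and $\la=(\la_1,\dots,\la_\ell)$. Discarding zero parts, we assume $\ell\le n$. For a two-row tableau $C$ put $d_k(C)=C^1_{<k}-C^2_{\le k}$. For $m\in\bbz$ and $r,s\ge0$ put
\[
\gamma(m;r,s)=\sum_{\substack{i,j\ge0\\i+j\ge m}}(-1)^{i+j}q^{\binom i2+\binom j2}\qb ri\qb sj.
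\]
Observe that $\gamma(m;r,s)=0$ unless $r+s\ge m$.

\begin{thm}\label{tworow}
Suppose $A$ is a row-standard and $B$ a semistandard $\mu$-tableau of type $\la$, and let $\delta_k=B^1_{\le k}-A^1_{\le k}$. Given $1\le k\le\ell$ and integers $x',x$, write $y'=\delta_{k-1}-x'$ and $y=\delta_k-x$, and define
\begin{multline*}
w_k(x',x)=\sum_{u=0}^{B^1_k}\sum_{v=0}^{A^1_k}q^{A^2_k(x'-v)+(B^1_k-u)(y-u)}\qb{B^1_k}{u}\qb{A^2_k+v}{v}\qb{y'}{y-u}\qb{x}{x'-v}\\
\times\gamma\bigl(v-2x'-d_k(A);\ y'-y+u,\ x-x'+v\bigr),
\end{multline*}
omitting the terms in which one of the four binomial coefficients is zero. Then
\[
c_{AB}(q)=\sum\prod_{k=1}^\ell w_k(x_{k-1},x_k),
\]
where the sum is over all integers $x_0,\dots,x_\ell$ with $0\le x_k\le\delta_k$.
\end{thm}

We prove this by solving, in one step, all the Garnir relations associated with a given entry $k$, and then taking $k=1,\dots,\ell$ in turn.

A \emph{fragment} on an interval $I\subseteq\{1,\dots,\ell\}$ is a pair $X=(X^1,X^2)$ of multisets from $I$ with $X^1_k+X^2_k=\la_k$ for each $k\in I$. We think of $X^1,X^2$ as two rows, of unrestricted lengths, and we multiply fragments on adjacent intervals by joining their rows. On linear combinations of fragments we define operators
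\[
E_rX=\sum_u\prod_i\qb{X^1_i+u_i}{u_i}\prod_{i<j}q^{u_iX^1_j}\,X^{\uparrow u},\qquad
F_sX=\sum_v\prod_i\qb{X^2_i+v_i}{v_i}\prod_{i<j}q^{X^2_iv_j}\,X^{\downarrow v}.
\]
Here $u$ runs over the submultisets of $X^2$ of size $r$ and $X^{\uparrow u}$ is obtained by moving $u$ to the first row, while $v$ runs over the submultisets of $X^1$ of size $s$ and $X^{\downarrow v}$ is obtained by moving $v$ to the second row. These operators are a version of the divided powers in quantum $\mathfrak{sl}_2$, and satisfy the familiar rule.

\begin{lemma}\label{divided}
$E_rE_{r'}=\qb{r+r'}rE_{r+r'}$ and $F_sF_{s'}=\qb{s+s'}sF_{s+s'}$.
\end{lemma}

\begin{proof}
Take $u$ of size $r+1$. The contribution to the coefficient of $X^{\uparrow u}$ in $E_1E_rX$ in which $E_1$ moves an $i$ is the coefficient of $X^{\uparrow u}$ in $E_{r+1}X$ multiplied by $[u_i]q^{u_{i+1}+u_{i+2}+\cdots}$. These factors sum to $[r+1]$. Hence $E_r=E_1^r/[r]!$, and the first identity follows. For the second, exchange the rows and reverse the order of the entries.
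\end{proof}

Fix $k$, and let $X$ and $Y$ be fragments on $\{1,\dots,k-1\}$ and $\{k+1,\dots,\ell\}$. There is at most one way to add $\la_k$ entries equal to $k$ to $X$ and $Y$ so as to obtain a $\mu$-tableau $C$. Put $\langle X,Y\rangle=\hat\phi_C$ if $C$ exists and $\langle X,Y\rangle=0$ otherwise, and extend bilinearly. Let
\[
m(X,Y)=|X^2|+\la_k+|Y^1|-\mu_1.
\]
When $C$ exists, this equals $-d_k(C)$.

\begin{propn}\label{onestep}
With $m=m(X,Y)$, we have $\displaystyle\langle X,Y\rangle=\sum_{r,s\ge0}\gamma(m;r,s)\,\langle E_rX,F_sY\rangle$.
\end{propn}

\begin{proof}
If $m(X,Y)>0$, apply Theorem \ref{garnir} with $R=X^1$ and $T=Y^2$, letting $S$ consist of $X^2$, $Y^1$ and all the entries equal to $k$. This gives $\sum_{r,s}\langle E_rX,F_sY\rangle=0$, whether or not $X,Y$ can themselves be completed to a $\mu$-tableau.

Every fragment $X'$ in $E_iX$ and $Y'$ in $F_jY$ has $m(X',Y')=m-i-j$. So by Lemma \ref{divided},
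\[
\sum_{r,s}\qb ri\qb sj\langle E_rX,F_sY\rangle=0\qquad\text{whenever }i+j<m.
\]
We may therefore drop the condition $i+j\ge m$ from the definition of $\gamma$ without changing the sum in the proposition. By \eqref{alt}, only the term $r=s=0$ then survives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tworow}]
Let $A_{>k}$ and $B_{\le k}$ denote the evident fragments of $A$ and $B$, and let $\mathbf k(\alpha)$ be the fragment on $\{k\}$ with $\alpha$ entries in its first row, or $0$ if $\alpha\notin\{0,\dots,\la_k\}$. The definitions give
\begin{align}
F_{x'}A_{>k-1}&=\sum_vq^{A^2_k(x'-v)}\qb{A^2_k+v}v\,\mathbf k(A^1_k-v)\cdot F_{x'-v}A_{>k},\label{splitF}\\
E_y\bigl(X\cdot\mathbf k(\alpha)\bigr)&=\sum_uq^{\alpha(y-u)}\qb{\alpha+u}u\,E_{y-u}X\cdot\mathbf k(\alpha+u).\label{splitE}
\end{align}
Let $Z_0(0)$ be the empty fragment, let $Z_0(x)=0$ for $x>0$, and define
\[
Z_k(x)=\sum_{x',v,r}q^{A^2_k(x'-v)}\qb{A^2_k+v}v\qb x{x'-v}\gamma\bigl(v-2x'-d_k(A);r,s\bigr)\,E_rZ_{k-1}(x')\cdot\mathbf k(A^1_k-v+s-r),
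\]
summing over $x',r\ge0$ and $0\le v\le\min(x',A^1_k)$ such that $s=x-x'+v\ge0$. Each fragment in $Z_k(x)$ has $A^1_{\le k}+x$ entries in its first row. We claim that each also satisfies $d_1,\dots,d_k\ge0$, and that, extending $\hat\phi$ linearly,
\begin{equation}\label{sweep}
\hat\phi_A=\sum_{x\ge0}\hat\phi_{Z_k(x)\cdot F_xA_{>k}}.
\end{equation}
This is trivial for $k=0$. Given the claim for $k-1$, expand using \eqref{splitF}. The tableaux in the $(x',v)$ term have $d_k=d_k(A)+2x'-v$. Apply Proposition \ref{onestep} to them, and use $F_sF_{x'-v}=\qb x{x'-v}F_x$; the result is \eqref{sweep}. The operator $E_r$ does not decrease $d_1,\dots,d_{k-1}$, and $d_k$ becomes non-negative because $\gamma(m;r,s)=0$ for $r+s<m$. This proves the claim.

For $k=\ell$ only $x=0$ contributes to \eqref{sweep}, so $Z_\ell(0)$ is the semistandard expansion of $\hat\phi_A$. For $0\le x\le\delta_k$, let $\psi_k(x)$ be the coefficient of $B_{\le k}$ in $E_{\delta_k-x}Z_k(x)$. Then $\psi_0(0)=1$ and $\psi_\ell(0)=c_{AB}$. Apply \eqref{splitE} to the definition of $Z_k(x)$. A term contributes to $\psi_k(x)$ only if $A^1_k-v+s-r=B^1_k-u$, that is, $r=y'-y+u$. In that case $y'\ge0$ and $E_{y-u}E_r=\qb{y'}{y-u}E_{y'}$. Hence
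\[
\psi_k(x)=\sum_{x'=0}^{\delta_{k-1}}\psi_{k-1}(x')\,w_k(x',x),
\]
and the theorem follows.
\end{proof}

Since $\delta_0=\delta_\ell=0$, the formula is a product of at most $n$ matrices with at most $n+1$ rows and columns. Each matrix entry is a sum of polynomially many explicit terms, of degree $O(n^2)$ and with coefficients having $O(n)$ digits. This proves Theorem \ref{main}(1).

\begin{eg}
Let $A$ have rows $12234$ and $1333$, and let $B$ have rows $11223$ and $3334$. Then $(\delta_0,\dots,\delta_4)=(0,1,1,1,0)$, and two sequences $(x_0,\dots,x_4)$ contribute. The sequence $(0,1,0,1,0)$ gives $(-1)\cdot[2]\cdot(-1)\cdot1$, and $(0,1,1,1,0)$ gives $(-1)\cdot1\cdot q^3\cdot1$. So $c_{AB}=1+q-q^3$, as found by iteration in \cite[\S5]{f}.
\end{eg}

\section{A family of tableaux with three rows}\label{s:three}

Let $1\le w<N$, and let $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_N)$ be sequences of positive integers with the same sum. Put $a_c=0$ for $c>N$. We call $(w,a,b)$ \emph{spaced} if for $1\le t\le N$
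\begin{equation}\label{spaced}
a_t>2N,\qquad b_t>a_{t+w+1}+N,\qquad a_1+\dots+a_t\ge b_1+\dots+b_{t-1}+6N.
\end{equation}
Let $\Omega$ be a totally ordered set divided into consecutive intervals $\Omega_1,\dots,\Omega_N$ of sizes $a_1,\dots,a_N$. An \emph{assignment} is a map $\tau:\Omega\to\{1,\dots,N\}$ which takes each value $t$ exactly $b_t$ times and satisfies $c-w\le\tau(j)\le c$ for $j\in\Omega_c$. Let $\inv\tau$ be the number of pairs $j<j'$ with $\tau(j)>\tau(j')$, and define
\[
\Phi_w(a,b;q)=\sum_\tau q^{\inv\tau}.
\]

\begin{thm}\label{threerow}
Given a spaced triple $(w,a,b)$, we can construct, in time polynomial in $|\Omega|$, a three-row partition $\mu$, row-standard $\mu$-tableaux $A,B$ of type $(1^n)$ with $B$ standard, and an integer $\kappa$, such that $c_{AB}(q)=q^\kappa\,\Phi_w(a,b;q)$.
\end{thm}

We shall arrange that the algorithm can reach $B$ from $A$ only by working alternately on the top two rows and the bottom two rows, at prescribed places. The choices remaining to it will be the values of $\tau$.

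\subsection{Words and moves}

We identify a row-standard three-row tableau $C$ of type $(1^n)$ with the word in $1,2,3$ whose $k$th letter is the row containing $k$. For $i=1,2$ put $h_i(C,k)=C^i_{\le k}-C^{i+1}_{\le k}$. Say that $C$ has an \emph{$i$-violation} at $k$ if $h_i(C,k)<0$; then $C$ is standard if and only if it has no violations.

Given an $i$-violation at $k$, an \emph{$i$-move at $k$} changes $r$ letters $i+1$ in positions $\le k$ to $i$, and $r$ letters $i$ in positions $>k$ to $i+1$, for some $r\ge1$. Its \emph{weight} is $-q^\pi$, where
\begin{align*}
\pi={}&\#\{j<j'\le k: \text{position $j$ is changed, and $C$ has the letter $i$ in position }j'\}\\
&+\#\{k<j<j': C\text{ has the letter $i+1$ in position $j$, and position $j'$ is changed}\}.
\end{align*}
Apply Theorem \ref{garnir} with $R$ the entries $\le k$ in row $i$ and $T$ the entries $>k$ in row $i+1$, so that $|S|=\mu_i-h_i(C,k)>\mu_i$. It says that $\hat\phi_C$ is the weighted sum of the $\hat\phi_D$ over all $i$-moves $C\to D$ at $k$.

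Given $A$ and $B$, define
\[
\delta_1(C,k)=C^1_{\le k}-A^1_{\le k},\qquad\delta_2(C,k)=A^3_{\le k}-C^3_{\le k},\qquad\Delta_i(C,k)=\delta_i(B,k)-\delta_i(C,k).
\]
Then
\begin{align}
h_1(C,k)&=h_1(B,k)-2\Delta_1(C,k)+\Delta_2(C,k),\label{h1}\\
h_2(C,k)&=h_2(A,k)-\delta_1(C,k)+2\delta_2(C,k).\label{h2}
\end{align}
An $i$-move at $k$ leaves $\delta_{3-i}$ unchanged. It adds to $\delta_i$ a non-negative function which is positive at $k$ and weakly decreasing from $k$ onwards. In particular, there is no infinite sequence of moves.

Now select one violation of each non-standard word, by any rule. A \emph{history} is a sequence $A=C_0,C_1,\dots,C_L=B$ in which each word is obtained from the preceding one by a move at its selected violation. Then $c_{AB}$ is the sum over all histories of the product of the weights of the moves. Every word $C$ in a history is \emph{intermediate}, by which we mean that $0\le\delta_i(C,k)\le\delta_i(B,k)$ for all $i,k$.

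\subsection{The construction}

Put
\begin{gather*}
a_0=N+a_1+\dots+a_{w+1},\qquad f_c=a_{c+1}-2\quad(0\le c\le N-2),\qquad f_{N-1}=a_N+2N,\\
g_1=N,\qquad g_{t+1}=b_t-1-a_{t+w+1}\quad(1\le t<N).
\end{gather*}
Note that every $g_t\ge N$. The words $A$ and $B$ are made from the following segments, where exponents indicate repetition.
\[
\begin{array}{l|l|l}
\text{segment}&\text{in }A&\text{in }B\\\hline
P&1^{a_0-1}&1^{a_0-1}\\
H_0&2^{a_0}\,1^{f_0}&2^{a_0-1}\,1^{f_0+1}\\
H_c\quad(0<c<N)&3^{a_c}\,1^{f_c}&2^{a_c-1}\,1^{f_c+1}\\
H_N&3^{a_N}&2^{a_N}\\
K_t\quad(1\le t\le N)&3^{g_t}\,2^{b_t-1}\,1&3^{g_t+b_t}
\end{array}
\]
The segment $P$ comes first, the $H_c$ occur in order, the $K_t$ occur in order, and $H_c$ precedes $K_t$ if and only if $c\le t+w$. Let $u_c$ be the $a_c$th position in $H_c$, let $v_t$ be the $g_t$th position in $K_t$, and let $l_t$ be the last position in $K_t$. For $c\ge1$ we identify the first $a_c$ positions in $H_c$ with $\Omega_c$.

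The words $A$ and $B$ have the same number of each letter, and agree before position $u_0$, where they have no violations. The parameters have been chosen to give the following properties for $k\ge u_0$.
\begin{itemize}
\item[(P1)] If $k\in H_c$ with $c<N$, then $h_1(B,k)=|k-u_c+1|$. Otherwise $h_1(B,k)\ge2N$.
\item[(P2)] If $k\in K_t$ and $k\ne l_t$, then $h_2(A,k)=|k-v_t|$. Otherwise $h_2(A,k)\ge N$.
\end{itemize}
The function $\delta_1(B,k)$ goes up by one at each of $u_0,\dots,u_{N-1}$ and down by one at each of $l_1,\dots,l_N$, and $u_{t-1}<l_t$. So $0\le\delta_1(B,k)\le N$. The function $\delta_2(B,k)$ increases on the $H_c$ and decreases on the $K_t$, and \eqref{spaced} gives
\[
\delta_2(B,l_t)=\sum_{c=1}^{t+w}a_c-\sum_{s=1}^tb_s\ge0,\qquad\delta_2(B,v_t)=\delta_2(B,l_t)+b_t\ge N.
\]
So $A$ and $B$ are intermediate.

Say that $K_t$ is \emph{spent} in $C$ if $\delta_2(C,v_t)\ge N$. A spent segment remains spent after any move.

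\begin{lemma}\label{where}
Suppose $C$ is intermediate.
\begin{enumerate}
\item Every $2$-violation of $C$ lies in a segment $K_t$ which is not spent.
\item Every $1$-violation of $C$ lies in a segment $H_c$ with $c<N$. If there is one in $H_c$, then every $K_t$ which follows $H_c$ and has $t\le c$ is spent.
\end{enumerate}
\end{lemma}

\begin{proof}
$C$ agrees with $B$ before $u_0$, so a violation occurs at some $k\ge u_0$.

(1) By \eqref{h2} we have $h_2(A,k)<N$, so $k\in K_t$ for some $t$ and $h_2(A,k)=|k-v_t|$. Now $2\delta_2(C,k)\ge\delta_2(C,k)\ge\delta_2(C,v_t)-|k-v_t|$, so that $0>h_2(C,k)\ge\delta_2(C,v_t)-N$.

(2) By \eqref{h1} we have $h_1(B,k)<2N$ and $\Delta_2(C,k)<2N$. So $k\in H_c$ for some $c<N$, and $k\ge u_c-2N$. Take $K_t$ as in the statement. Then
\[
\delta_2(C,k)>\delta_2(B,k)-2N\ge a_1+\dots+a_c-4N-\sum_{K_s\text{ before }H_c}b_s.
\]
Consider the positions $k+1,\dots,v_t$. There $C$ has at most $\delta_1(C,k)\le N$ fewer $1$s than $A$, and the number of $2$s in $A$ is at most the sum of the $b_s$ with $K_s$ between $H_c$ and $K_t$. The excess of $3$s in $C$ over $3$s in $A$ is at most the sum of these two bounds. Hence
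\[
\delta_2(C,v_t)>a_1+\dots+a_c-(b_1+\dots+b_{t-1})-5N\ge N.\qedhere
\]
\end{proof}

Every $K_t$ is spent in $B$, so $B$ is standard by (P1) and Lemma \ref{where}(1). In particular, the common shape $\mu$ of $A$ and $B$ is a partition.

\subsection{The histories}

\begin{lemma}\label{spent}
Suppose $C$ occurs in a history and $K_1,\dots,K_t$ are spent in $C$. Then these segments of $C$ consist entirely of $3$s.
\end{lemma}

\begin{proof}
By Lemma \ref{where}(1), all later $2$-moves are at positions after $K_t$. So no later move creates a $3$ in $K_1,\dots,K_t$. But in $B$ these segments consist of $3$s.
\end{proof}

\begin{propn}\label{rigid}
Every history has exactly $2N$ moves. For $0\le t<N$:
\begin{enumerate}
\item move $2t+1$ is a $1$-move at $u_t$ which changes only the positions $u_t$ and $l_{t+1}$;
\item move $2t+2$ is a $2$-move at $v_{t+1}$;
\item $K_1,\dots,K_t$ are spent in $C_{2t}$, and $\Delta_2(C_{2t},u_t)=\delta_2(C_{2t},v_{t+1})=0$.
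\end{enumerate}
\end{propn}

\begin{proof}
Let $0\le t\le N$, assume (1)--(3) for all smaller values of $t$, and write $C=C_{2t}$. We know the positions of all the $1$s in $C$. In particular, $\delta_1(C,k)$ is at most $1$ on $K_t$ and is zero on $K_s$ for $s>t$.

First, $C$ has no $2$-violation. Indeed, $K_1,\dots,K_{t-1}$ are spent, and \eqref{h2} excludes $K_s$ for $s>t$. It also excludes $K_t$, since $h_2(A,k)\ge1$ on $K_t$ except at $v_t$, where the last move has made $\delta_2$ positive. If $t=N$ then $\Delta_1(C,k)=0$ for all $k$, so there is no $1$-violation either, and $C=B$. From now on we assume $t<N$. Then $C\ne B$, so there is a further move, and it is a $1$-move.

Next we show that no $K_s$ with $s>t$ is spent in $C$. If $t=0$ this is clear. Otherwise all the $2$-moves so far have been at positions $\le v_t$, so $\delta_2(C,k)$ is weakly decreasing for $k\ge v_t$. If $K_s$ were spent, then so would $K_t$ and $K_{t+1}$ be. This contradicts Lemma \ref{spent}, because $C$ has a $1$ in position $l_{t+1}$.

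By Lemma \ref{where}(2), there is therefore no $1$-violation in $H_c$ for $c>t$. We have $\Delta_1(C,k)=0$ for $k<u_t$, and $\Delta_1(C,k)=1$ on the rest of $H_t$. So the violation is at some $k\in H_t$ with $k\ge u_t$, where
\[
h_1(C,k)=k-u_t-1+\Delta_2(C,k).
\]
Hence $k=u_t$ and $\Delta_2(C,u_t)=0$. If $t\ge1$, then Lemma \ref{where}(2) also shows that $K_t$ is spent.

Since $C_{2t+1}$ is intermediate, move $2t+1$ must change position $u_t$ and exactly one later position. In all subsequent words, $\Delta_1$ is zero up to and including $u_t$ and is at most $1$ on the rest of $H_t$, where $h_1(B,k)\ge2$. So none of these words has a $1$-violation in $H_0,\dots,H_t$.

Suppose the later position is not $l_{t+1}$. Then the $1$ in position $l_{t+1}$ has to be changed by a subsequent $1$-move, made at a position in some $H_c$ preceding $K_{t+1}$. We have just seen that $c\ge t+1$. So by Lemma \ref{where}(2), $K_{t+1}$ is spent just before this move, as are $K_1,\dots,K_t$. But $K_{t+1}$ still contains a $1$, contradicting Lemma \ref{spent}. This proves (1).

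Now $C_{2t+1}$ has a $2$ in position $l_{t+1}$, so it is not $B$ and has a violation. The same segments are spent in $C_{2t+1}$ as in $C$, so it has no $1$-violation in $H_c$ for $c>t$, and hence none at all. The segments $K_1,\dots,K_t$ are spent, and $\delta_1(C_{2t+1},k)$ is at most $1$ on $K_{t+1}$ and is zero on the later $K_s$. By \eqref{h2} and (P2), the violation must be at $v_{t+1}$, with $\delta_2(C_{2t+1},v_{t+1})=0$. This proves (2) and completes (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threerow}]
Consider move $2t$ of a history, which is a $2$-move at $v_t$. Afterwards $K_1,\dots,K_t$ consist of $3$s, by Proposition \ref{rigid}(3) and Lemma \ref{spent} (or because we have reached $B$). If $t<N$, the move changes nothing after $v_{t+1}$, since $\delta_2(C_{2t},v_{t+1})=0$, and there are no $2$s between $l_t$ and $v_{t+1}$ for it to change. So it turns the last $b_t$ letters of $K_t$ into $3$s, and turns the $3$s in $b_t$ positions of $\Omega$ into $2$s. Set $\tau(j)=t$ for these positions $j$.

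Each $j\in\Omega_c$ receives exactly one value. We have $\tau(j)\ge c-w$ because $H_c$ must precede $K_{\tau(j)}$. We have $\tau(j)\le c$ because, for $c<N$, the equation $\Delta_2(C_{2c},u_c)=0$ says that no $3$s are left in $\Omega_c$ after move $2c$. So $\tau$ is an assignment, and it determines the history.

Conversely, an assignment prescribes in this way a sequence of words from $A$ to $B$. Each step is a move, since \eqref{h1} and \eqref{h2} give $h_1(C_{2t},u_t)=h_2(C_{2t+1},v_{t+1})=-1$. A word in such a sequence determines its place in the sequence, through its letters in positions $l_1,\dots,l_N$. So we may choose our rule to select these violations, and then histories correspond bijectively to assignments.

It remains to find the weights. For move $2t+1$, the exponent $\pi$ is the number of $2$s in $C_{2t}$ strictly between $u_t$ and $l_{t+1}$. This is
\[
\kappa_t=(b_1+\dots+b_t)-(a_1+\dots+a_t)+b_{t+1}-1,
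\]
independently of $\tau$. For move $2t$, the second term of $\pi$ is zero, and the first counts the pairs $j<j'$ in $\Omega$ with $\tau(j)=t>\tau(j')$. The number of moves is even, so the history has weight $q^{\kappa+\inv\tau}$, where $\kappa=\kappa_0+\dots+\kappa_{N-1}$.
\end{proof}

\section{Counting assignments modulo a prime}\label{s:count}

The number $\Phi_w(a,b;1)\prod_tb_t!$ counts the perfect matchings in a bipartite graph of the kind called \emph{monotone}. The complexity of counting these was left open by Dyer, Jerrum and M\"uller \cite{djm}, and Liu and Meng \cite[Theorem 1.1]{lm} have recently shown that it is $\sharpP$-complete under Turing reductions. We need the spacing conditions \eqref{spaced}, and a reduction which remains valid modulo each prime, so we give a separate proof of the following statement.

\begin{thm}\label{counting}
Suppose we are given a prime $p$ and a 3-CNF formula, and let $\sigma$ be the number of its satisfying assignments. We can construct a spaced triple $(w,a,b)$ and a sign $\varepsilon$ such that $\Phi_w(a,b;1)\equiv\varepsilon\sigma\pmod p$. The time taken, and $|\Omega|$, are polynomial in $p$ and the length of the formula.
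\end{thm}

We first write $\sigma$ as a coefficient in a product of differences of variables, and then build that product using operators which $\Phi_w$ can simulate. We write $[M]F$ for the coefficient of the monomial $M$ in $F$, regarded as a polynomial in the remaining variables.

\begin{lemma}\label{graph}
From the formula we can construct in polynomial time a sign $\varepsilon$, a product $G$ of factors $y_i-y_j$ with $i\ne j$, and a monomial $M$ of the same degree as $G$, such that $[M]G=\varepsilon\sigma$.
\end{lemma}

\begin{proof}
We begin with the usual passage to exact covers. We may assume that each variable occurs in some clause. Let $X$ consist of the variables, the clauses, and two elements $(x,C,0)$, $(x,C,1)$ whenever the variable $x$ occurs in the clause $C$. Let $\mathcal F$ consist of the sets $\{x\}\cup\{(x,C,i):x\text{ occurs in }C\}$ for each $x$ and $i=0,1$, together with the sets $\{C\}\cup\{(x,C,1-\theta(x)):x\text{ occurs in }C\}$ for each $C$ and each assignment $\theta$ of its variables which satisfies $C$. The partitions of $X$ into members of $\mathcal F$ correspond bijectively to satisfying assignments. So $\sigma$ is the coefficient of $\omega^{\sum|S|-|X|}\prod_{\xi\in X}y_\xi$ in
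\[
\prod_{S\in\mathcal F}\Bigl(\omega^{|S|}+\prod_{\xi\in S}y_\xi\Bigr).
\]
Now let $Q(r,s)=r^2+rs+s^2$, and use the following three identities in turn, with new auxiliary variables $\zeta_i,\eta,\rho$ for each application:
\begin{align*}
\omega^k+y_1\cdots y_k&=[\zeta_1\cdots\zeta_k]\prod_{i=1}^k\bigl(Q(\zeta_i,y_i)+Q(\zeta_{i+1},\omega)\bigr)\qquad(k\ge2,\ \zeta_{k+1}=\zeta_1),\\
Q(r,s)+Q(r',s')&=-[\eta^4]\,(\eta-r)(\eta-s)(\eta+r+s)(\eta-r')(\eta-s')(\eta+r'+s'),\\
\eta+r+s&=-[\rho^2]\,(\rho-\eta)(\rho-r)(\rho-s).
\end{align*}
For the first, note that each factor must supply exactly one $\zeta$, so that either all the factors supply $\zeta_iy_i$ or all supply $\zeta_{i+1}\omega$. The second holds because $(\eta-r)(\eta-s)(\eta+r+s)=\eta^3-Q(r,s)\eta+rs(r+s)$. All the identities are homogeneous, and after applying them every factor is a difference of two variables.
\end{proof}

Take variables $z_1,\dots,z_W$ with $W\ge3$, reading subscripts modulo $W$. For integers $\alpha,d$, let $\Theta_i(\alpha,d)$ be the operator on $\bbz[z_1,\dots,z_W]$ which is linear over all the variables except $z_i$ and satisfies
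\[
(z_i-z_{i+1})^k\longmapsto\binom\alpha{k+d}(z_{i+1}-z_i)^{k+d}\qquad(k\ge0).
\]
Here $\binom\alpha j$ is the coefficient of $X^j$ in the power series $(1+X)^\alpha$. This operator changes degrees by $d$. Writing $x=z_i-z_{i+1}$, we have the following special cases.
\begin{itemize}
\item $\Theta_i(-1,0)$ is the identity.
\item $\mathsf M_i=\Theta_i(-1,1)$ is multiplication by $x$.
\item $\mathsf D_i=\Theta_i(-1,-1)$ kills $1$ and sends $x^k$ to $x^{k-1}$ for $k\ge1$.
\item $\mathsf S_i=\Theta_i(0,0)$ is the substitution $z_i\mapsto z_{i+1}$.
\item $\mathsf R_i=\Theta_i(1,0)$ fixes $1$, sends $x$ to $-x$, and kills $x^k$ for $k\ge2$.
\item $\Theta_i(-k-1,-k)$ is $\frac1{k!}(\partial/\partial z_i)^k$.
\end{itemize}
Each of these involves only two neighbouring variables. The next lemma allows one variable to pass another.

\begin{lemma}\label{jump}
On polynomials of degree at most $1$ in each of $z_i$ and $z_{i+1}$, applying $\mathsf M_i$, $\mathsf R_{i+1}^2$, $\mathsf R_i$, $\mathsf D_{i+1}$, $\mathsf S_i$, $\mathsf R_{i+1}^2$ in this order performs the substitution $z_i\mapsto z_{i+2}$.
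\end{lemma}

\begin{proof}
Put $u=z_i-z_{i+2}$ and $v=z_{i+1}-z_{i+2}$. All the operators are linear over the variables other than $z_i$ and $z_{i+1}$, so it is enough to follow $1,u,v,uv$:
\[
\begin{array}{l|cccc}
&1&u&v&uv\\\hline
\mathsf M_i&u-v&u^2-uv&uv-v^2&u^2v-uv^2\\
\mathsf R_{i+1}^2&u-v&u^2-uv&uv&u^2v\\
\mathsf R_i&v-u&v^2-uv&2v^2-uv&3v^3-2uv^2\\
\mathsf D_{i+1}&1&v-u&2v-u&3v^2-2uv\\
\mathsf S_i&1&0&v&v^2\\
\mathsf R_{i+1}^2&1&0&v&0
\end{array}
\]
The last row is the result of putting $u=0$.
\end{proof}

\begin{lemma}\label{program}
Let $G$ and $M$ be as in Lemma \ref{graph}, of degree $D\ge1$, and let $W=4D+2$. We can construct in polynomial time a sequence of the special operators above which takes $1$ to $[M]G$. Each operator has $|\alpha|\le D+1$ and $d\le1$, and the partial sums of the numbers $d$ lie between $0$ and $D+1$ and end at $0$.
\end{lemma}

\begin{proof}
There are $2D$ occurrences of variables in the factors of $G$. Give these the places $z_4,z_6,\dots,z_W$, so that the occurrences of each variable have consecutive places.

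We introduce the factors one at a time. Apply $\mathsf M_1$ to multiply by $z_1-z_2$. Move $z_2$ to $z_3$ using $\mathsf S_2$, advance it along the odd-numbered variables using Lemma \ref{jump}, and use an operator $\mathsf S_j$ to put it in its place. Then advance $z_1$ to its place in the same way. Between these steps the polynomial is a product of differences in which no variable is repeated, so Lemma \ref{jump} does apply.

When all the factors are present, use operators $\mathsf S_j$ to substitute the last place of each variable of $G$ for all its other places. This gives $G$, up to renaming. Finally, apply $\frac1{k!}(\partial/\partial z_i)^k$ for each variable, where $k$ is its exponent in $M$. Since $G$ is homogeneous of the same degree as $M$, the result is $[M]G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counting}]
Replace each operator in Lemma \ref{program} with a round of $W$ operators having subscripts $1,\dots,W$, all but one being the identity. We obtain a sequence $\Theta_j(\bar\alpha_j,d_j)$, $j=1,\dots,N$, which takes $1$ to $\varepsilon\sigma$, with $N\ge W$. Let $w=W-1$, let $P$ be the least power of $p$ with $P\ge10N$, and put
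\[
\alpha_j=\bar\alpha_j+jP,\qquad a_{N+1-j}=\alpha_j,\qquad b_{N+1-j}=\alpha_j-d_j.
\]
The sequences $a$ and $b$ have the same sum. Since $|\bar\alpha_j|\le N$, we have $a_t\ge9N$ and $a_t-a_{t'}\ge8N$ for $t<t'$. Moreover $b_t\ge a_t-1$, and
\[
a_1+\dots+a_t-(b_1+\dots+b_{t-1})=a_t-(d_1+\dots+d_{N+1-t})\ge8N.
\]
So $(w,a,b)$ is spaced, and its entries are polynomially bounded.

Let the variable $x_j$ record the value $N+1-j$ of an assignment. Then
\[
\Phi_w(a,b;1)=\Bigl[\prod_{j=1}^Nx_j^{\alpha_j-d_j}\Bigr]\prod_{j=1}^N(x_j+x_{j+1}+\dots+x_{j+w})^{\alpha_j};
\]
the variables $x_j$ with $j>N$ do not survive, by homogeneity. We extract this coefficient one variable at a time, setting $F_0=1$ and
\[
F_j=\bigl[x_j^{\alpha_j-d_j}\bigr]\,(x_j+\dots+x_{j+w})^{\alpha_j}F_{j-1}.
\]
Then $F_j$ is a homogeneous polynomial of degree $d_1+\dots+d_j$ in $x_{j+1},\dots,x_{j+w}$, and $F_N=\Phi_w(a,b;1)$. If $F_{j-1}=\sum_kx_j^k\psi_k$, with each $\psi_k$ a polynomial in $x_{j+1},\dots,x_{j+w-1}$, then
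\[
F_j=\sum_k\binom{\alpha_j}{k+d_j}(x_{j+1}+\dots+x_{j+w})^{k+d_j}\,\psi_k.
\]
Now substitute $x_i\mapsto z_i-z_{i+1}$ for all $i$. The image of $\psi_k$ does not involve $z_j$, and $x_{j+1}+\dots+x_{j+w}$ becomes $z_{j+1}-z_j$. So the image of $F_j$ is obtained from the image of $F_{j-1}$ by applying $\Theta_j(\alpha_j,d_j)$.

Only binomial coefficients $\binom{\alpha_j}i$ with $i\le N<P$ occur here. These are congruent to $\binom{\bar\alpha_j}i$ modulo $p$, because $(1+X)^P\equiv1+X^P$. Hence $F_N\equiv\varepsilon\sigma\pmod p$.
\end{proof}

\section{Completing the proof}\label{s:end}

\subsection{Arbitrary values of $q$}

Theorems \ref{threerow} and \ref{counting} deal with the case $q=1$. The next lemma lets us pass to other values.

\begin{lemma}\label{root}
If $(w,a,b)$ is spaced and $q$ is a primitive $e$th root of unity in a field, then $(w,ea,eb)$ is spaced and $\Phi_w(ea,eb;q)=\Phi_w(a,b;1)$ in that field.
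\end{lemma}

\begin{proof}
The first statement is clear from \eqref{spaced}. Group the assignments for $(w,ea,eb)$ according to the numbers $n_{tc}=|\tau^{-1}(t)\cap\Omega_c|$. Each group contributes
\[
\prod_{c<c',\ t>t'}q^{n_{tc}n_{t'c'}}\ \prod_c\qb{ea_c}{n_{1c},\dots,n_{Nc}}.
\]
By repeated use of \eqref{lucas}, this vanishes unless $e$ divides every $n_{tc}$. In that case it equals $\prod_c\binom{a_c}{n_{1c}/e,\dots,n_{Nc}/e}$, which is the number of assignments for $(w,a,b)$ with the numbers $n_{tc}/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take a 3-CNF formula with $\sigma$ satisfying assignments. Suppose $p$ is a prime and $\bar q$ is a primitive $e$th root of unity in a field of characteristic $p$. By Theorem \ref{counting}, Lemma \ref{root} and Theorem \ref{threerow}, we can construct three-row tableaux $A,B$ of type $(1^n)$, together with $\varepsilon$ and $\kappa$, such that
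\begin{equation}\label{final}
c_{AB}(\bar q)=\varepsilon\,\bar q^{\,\kappa}\sigma.
\end{equation}
The time taken is polynomial in $p$, $e$ and the length of the formula.

Suppose $\operatorname{char}\bbf=p$. If $q$ is algebraic over $\bbf_p$, then it is a root of unity and we take $\bar q=q$. If $q$ is transcendental, we take $\bar q=1$ and substitute $1$ for $q$ in the output. In both cases \eqref{final} determines $\sigma$ modulo $p$.

Now suppose $\operatorname{char}\bbf=0$. Since $\sigma\le2^m$, where $m$ is the number of variables in the formula, it suffices by the Chinese remainder theorem to find $\sigma$ modulo $m+1$ primes of polynomial size. If $q$ is transcendental, we again substitute $\bar q=1$. Otherwise let $g\in\bbz[X]$ be the primitive minimal polynomial of $q$, of degree $d$, and use primes $p$ which divide neither the leading nor the constant coefficient of $g$. Then $g$ has a non-zero root $\bar q$ in a field with at most $p^d$ elements. Its order $e$ is less than $p^d$, and $d$ is fixed, so $\bar q$ and $e$ can be found by search. The output $c_{AB}(q)$ is the remainder of $c_{AB}$ on division by $g$. This has $p$-integral coefficients, and evaluating it at $\bar q$ gives $c_{AB}(\bar q)$. So \eqref{final} gives $\sigma$ modulo $p$.
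\end{proof}

\subsection{Young's natural representation}

Take $q=1$ and $\la=(1^n)$. For a row-standard $\mu$-tableau $A$, let $e_{A'}$ be the polytabloid of the transposed tableau, in the integral Specht module of shape $\mu'$, and let $\operatorname{sgn}A$ be the sign of the permutation obtained by reading $A$ along its rows. The classical Garnir relations \cite[Theorem 7.2]{j} say that the elements $(\operatorname{sgn}A)e_{A'}$ satisfy the relations of Theorem \ref{garnir}. Therefore
\[
e_{A'}=\sum_{B\text{ standard}}(\operatorname{sgn}A)(\operatorname{sgn}B)\,c_{AB}(1)\,e_{B'},
\]
and Theorem \ref{main} has the following consequence.

\begin{cory}
The coefficient of a given standard polytabloid in the straightening of a given polytabloid (equivalently, an entry of a matrix in Young's natural representation) can be computed in polynomial time for shapes with at most two columns. Computing it is $\sharpP$-hard for shapes with three columns.
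\end{cory}

\begin{rmk}
For three rows and type $(1^n)$, a history has at most $2n^2$ moves. So $c_{AB}(1)$ is a difference of two $\sharpP$ functions, and the lower bound is matched by an upper bound. Our hardness results concern individual coefficients; we make no claim about the complexity of finding the dimension of the space of homomorphisms between two Specht modules.
\end{rmk}

\end{document}
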